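\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tn}[1]{\|#1\|_{\mathbb T}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title{Superradiant instability without localization:\\ exact criterion in a quasiperiodic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atoms in a pumped cavity normally become superradiant only above a finite pumping strength. For a Bose condensate in the Dicke--Aubry-Andr\'e (DAA) model, this threshold was predicted to be zero in the localized phase and finite in the extended phase. Here we determine exactly when the mean-field threshold vanishes, with discontinuous transitions included. We prove that it never increases with the strength $\chi$ of the quasiperiodic potential, and that it is zero at and beyond the self-dual point $\chi=2J$, for every irrational lattice ratio and every cavity wave number. In the extended phase, for Diophantine ratios, we find the threshold up to constant factors from an explicit series. The instability sets in at $\chi_c=2Je^{-\delta}$, where $\delta$ measures how well the Bragg wave numbers of the lattice approximate that of the cavity. For almost every cavity $\chi_c=2J$, but for a dense set of cavities an extended condensate with no Bragg scattering becomes superradiant at arbitrarily weak pumping.
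\end{abstract}

\maketitle

Quantum gases in optical cavities offer a controlled setting for matter with photon-mediated interactions \cite{Ritsch,Mivehvar}. Its basic collective effect is the Dicke transition \cite{Dicke}, in which a transversely pumped Bose-Einstein condensate (BEC) forms a density wave and scatters light coherently into the cavity \cite{Baumann}. The critical pumping is set by the density response of the gas, and so depends on the potential in which the atoms move.

Quasiperiodic potentials are of particular interest, because they drive a localization transition already in one dimension \cite{Aubry,Roati,Jit99}. An incommensurate cavity field can induce glassy phases and modify this transition \cite{Habibian,Rojan}. Conversely, Yin \emph{et al.} \cite{Yin} found that a localized BEC is superradiant at arbitrarily weak pumping. From perturbation theory and numerics, they also concluded that the threshold is finite in the extended phase, decreases to zero at the transition, and dips when the cavity matches a harmonic of the lattice. Later work found resonances in a fermionic quasicrystal \cite{Wu}, a lowered threshold in moir\'e lattices \cite{Zhou}, and effects of disordered couplings \cite{Alves,Solis}. To our knowledge, no necessary and sufficient condition for a vanishing threshold has been given. Is localization really required?

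In this letter, we derive such a condition for the ground-state condensate of the DAA model. Localization turns out to be unnecessary. The instability is present at the critical point for every cavity wave number, and for a dense set of wave numbers it extends into the extended phase, down to a boundary that we find exactly.

We consider $N$ noninteracting bosons condensed in a normalized orbital $f$ on an infinite chain. Energies are in units of the hopping $J$, and $\lambda=\chi/2J>0$. The Aubry-Andr\'e Hamiltonian and the cavity mode are
\begin{align}
(H_xf)_j&=-f_{j+1}-f_{j-1}-2\lambda\cos[2\pi(x+\gamma j)]f_j,\nonumber\\
(W_yf)_j&=\cos[2\pi(y+\gamma_cj)]f_j,
\end{align}
with $\gamma$ irrational and offsets $x,y$. The bottom $E_0$ of the spectrum of $H_x$ does not depend on $x$. The cavity amplitude obeys $i\dot a=(\Delta-i\kappa)a+\eta N\Theta$, where $\eta$ is the pumping strength, $\kappa$ the decay rate and $\Theta=\langle f,W_yf\rangle$. The atoms feel the potential $\eta(a+a^*)W_y$. As in the threshold formula of Ref.~\cite{Yin}, the dispersive coupling enters as a constant shift, which we include in the detuning $\Delta>0$. Setting $\dot a=0$ shows that the steady states are the stationary points of
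\begin{equation}
\mathcal E[f]=\langle f,H_xf\rangle-\Lambda\Theta^2,\qquad
\Lambda=\frac{\eta^2N\Delta}{\Delta^2+\kappa^2}.
\end{equation}
We follow the branch of lowest $\mathcal E$.

For $\epsilon\ge0$ define
\begin{gather}
E(\epsilon)=\min_{x,y}\inf\spec(H_x-\epsilon W_y),\nonumber\\
D(\epsilon)=E_0-E(\epsilon),\qquad F=\sup_{\epsilon>0}D(\epsilon)/\epsilon^2 .
\end{gather}
The minimum is attained for aligned lattices, $x=y=0$ (Supplement A). It is attained at $y=0$ for every $x$ if $\gamma_c$ is rational, or if $1,\gamma,\gamma_c$ are rationally independent. This covers the choice $\gamma_c=4/5$ of Ref.~\cite{Yin}. In the remaining cases we take the lattices aligned.

Since $-\Lambda\Theta^2=\min_\epsilon(\epsilon^2/4\Lambda-\epsilon\Theta)$, we have $\inf\mathcal E-E_0=\min_{\epsilon\ge0}[\epsilon^2/4\Lambda-D(\epsilon)]$. If $4\Lambda F>1$, this is negative and $\Theta$ stays away from zero as $\mathcal E$ is minimized. If $4\Lambda F<1$, the bound $\langle f,(H_x-E_0)f\rangle\ge\Theta^2/4F$ forces $\Theta\to0$. The threshold is therefore
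\begin{equation}\label{etac}
\eta_c=\sqrt{\frac{\Delta^2+\kappa^2}{4N\Delta F}} .
\end{equation}
This is the formula of Ref.~\cite{Yin} with the linear susceptibility replaced by $F$, which also detects discontinuous transitions.

To state the results, write $e(t)=e^{2\pi it}$ and let $\tn{t}$ be the distance from $t$ to the integers. The ratio $\gamma$ is Diophantine if $\tn{n\gamma}\ge c|n|^{-\tau}$ for some $c,\tau>0$ and all $n\ne0$. It is of bounded type if its continued fraction has bounded entries. The golden ratio has both properties. For Diophantine $\gamma$ and $\lambda<1$, the ground state is $\psi(x+\gamma j)$, with $\psi$ positive, analytic and periodic (Supplement C). We normalize $\int_0^1\psi^2=1$. The Bragg amplitudes of its density satisfy
\begin{equation}\label{rho}
\psi(x)^2=\sum_n\rho_ne(nx),\qquad \rho_{\pm n}=\lambda^{|n|+o(|n|)}>0 .
\end{equation}

Our central results are the following.

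\emph{(I) For every $\gamma_c$, the threshold $\eta_c$ is a nonincreasing function of $\chi$.}

\emph{(II) For every irrational $\gamma$ and every $\gamma_c$, $\eta_c=0$ whenever $\chi\ge2J$. As $\chi$ increases to $2J$, $\eta_c\to0$ uniformly in $\gamma_c$. If $\gamma$ is of bounded type, then $\eta_c\le C(2J-\chi)^\nu$ near $2J$, with $C$ and $\nu>0$ independent of $\gamma_c$.}

\emph{(III) Let $\gamma$ be Diophantine and $0<\chi<2J$. There are $c,C>0$, depending only on $\gamma$ and $\lambda$, such that for every $\gamma_c$}
\begin{equation}\label{main}
cS\le F\le CS,\qquad S=\sum_{n\in\mathbb Z}\frac{\rho_n^2}{\tn{\gamma_c+n\gamma}^2}.
\end{equation}

For Diophantine $\gamma$, the threshold thus vanishes if and only if $\chi\ge2J$ or $S=\infty$. By Eq.~(\ref{rho}) and the root test, $\eta_c>0$ for $\chi<\chi_c$ and $\eta_c=0$ for $\chi>\chi_c$, where
\begin{equation}\label{chic}
\chi_c=2Je^{-\delta},\qquad
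\delta=\limsup_{|n|\to\infty}\frac{-\ln\tn{\gamma_c+n\gamma}}{|n|}.
\end{equation}
We set $\delta=\infty$ at an exact Bragg resonance, $\gamma_c\in\mathbb Z+\gamma\mathbb Z$. The same exponent, with $\gamma_c$ replaced by twice the phase, governs the spectral transition found by Jitomirskaya and Liu \cite{JL}. That transition lies at $\chi\ge2J$, whereas $\chi_c\le2J$.

One has $\delta=0$ for almost every $\gamma_c$, by the Borel-Cantelli lemma. The same holds for every noninteger rational $r/s$, because $\tn{r/s+n\gamma}\ge\tn{sn\gamma}/s$. In these cases the boundary proposed in Ref.~\cite{Yin} is exact. In general it is not, and $\chi_c$ takes every value in $[0,2J]$ (Supplement C). Moreover, $S$ is lower semicontinuous in $\gamma_c$ and infinite at the Bragg resonances. At each $0<\chi<2J$, the threshold therefore vanishes on a dense $G_\delta$ set of $\gamma_c$. Apart from the countably many exact resonances, the extended ground state has zero mean overlap with the cavity mode on this set. The self-scattering mechanism of Ref.~\cite{Yin} is then absent, and the instability comes from infinitely many near resonances. Each single term of $S$ gives $\eta_c\le C\tn{\gamma_c+n\gamma}/\rho_n$, which quantifies the dips seen in that work.

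We first prove (I), using Ginibre's method of duplicated variables \cite{Ginibre} (see Ref.~\cite{Miyao} for related inequalities for Schr\"odinger operators). Let
\begin{equation}\label{Z}
Z=\int_0^1\!\!\int_0^1 e^{-t(H_x-\epsilon W_y)}(0,0)\,dx\,dy ,
\end{equation}
so that $-t^{-1}\ln Z\to E(\epsilon)$ as $t\to\infty$ (Supplement A). By the Feynman-Kac formula, $e^{-2t}Z$ is the average of $\mathbf 1_{\{j_t=0\}}e^{2\lambda A+\epsilon B}$ over $x,y$ and a continuous-time simple random walk $j_s$ starting at $0$. Here $A=\int_0^t\cos[2\pi(x+\gamma j_s)]ds$ and $B=\int_0^t\cos[2\pi(y+\gamma_cj_s)]ds$. With primes denoting an independent copy of this weighted ensemble,
\begin{equation}\label{cov}
\partial_\lambda\partial_\epsilon\ln Z=\langle(A-A')(B-B')\rangle .
\end{equation}
Given the jump times of the pair, $j^\pm=j\pm j'$ are independent, identically distributed walks under the unweighted measure. The endpoint condition becomes $j_t^+=j_t^-=0$. Write $x=x^++x^-$ and $x'=x^+-x^-$ with $x^\pm$ independent and uniform modulo $1$, and put $\theta^\pm_s=2\pi(x^\pm+\gamma j_s^\pm/2)$. Then
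\begin{align}
A+A'&=2\int_0^t\cos\theta_s^+\cos\theta_s^-\,ds,\nonumber\\
A-A'&=-2\int_0^t\sin\theta_s^+\sin\theta_s^-\,ds,
\end{align}
and likewise for $B$. After expanding the exponential weight, the numerator of Eq.~(\ref{cov}) is a positive combination of averages of $\Phi(+)\Phi(-)$, with the same real functional $\Phi$ in both factors. Given the jump times, each such average is a square. Thus $\ln Z(\lambda,\epsilon)-\ln Z(\lambda,0)$ is nondecreasing in $\lambda$. So are $D(\epsilon)$ and $F$, which proves (I).

To find lower bounds on $F$, we pass to momentum space. The Aubry dual \cite{Aubry} of $H_x$, which has the same spectrum, is
\begin{equation}
(\hat H_ku)_m=-\lambda(u_{m+1}+u_{m-1})-2\cos[2\pi(k+\gamma m)]u_m .
\end{equation}
For real, finitely supported $u$ and $v$, take the trial state
\[
f_j=e(kj)\sum_m\big[u_m+v_me(y+\gamma_cj)\big]e\big(m(x+\gamma j)\big).
\]
Cut it off on a long interval and average over $x,y$. Its squared norm per site is $\|u\|^2+\|v\|^2$, and its energy per site tends to $\langle u,\hat H_ku\rangle+\langle v,\hat H_{k+\gamma_c}v\rangle-\epsilon\langle u,v\rangle$. The ratio is at least $E(\epsilon)$. Optimizing the relative amplitude of $u$ and $v$ gives, for every $\sigma\ge D(\epsilon)$,
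\begin{multline}\label{two}
\epsilon^2\langle u,v\rangle^2\le4\langle u,(\hat H_k-E_0+\sigma)u\rangle\\
\times\langle v,(\hat H_{k+\gamma_c}-E_0+\sigma)v\rangle .
\end{multline}
By continuity this holds for all real $u,v\in\ell^2$.

At the critical point we build the trial states from the resolvent. For $\sigma>0$ let $G_x=(H_x-E_0+\sigma)^{-1}$, whose entries are positive and decay exponentially. Put $G(x)=G_x(0,0)$, and define $\hat G(k)$ in the same way from $\hat H_k$. Let $L(\sigma)$ be the Lyapunov exponent of $H_x$ at the energy $E_0-\sigma$. The Thouless formula gives $L'(\sigma)=\int G$, where integrals without limits run over $[0,1]$. On the spectrum the Lyapunov exponent equals $\max(0,\ln\lambda)$ for every irrational $\gamma$ \cite{BJ}. Hence $L(\sigma)\to0$ as $\sigma\to0$ if $\lambda\le1$.

For real periodic functions define $Q[\varphi]=\int\varphi\,(\mathcal H-E_0+\sigma)\varphi$, where
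\[
(\mathcal H\varphi)(x)=-\varphi(x+\gamma)-\varphi(x-\gamma)-2\lambda\cos(2\pi x)\varphi(x).
\]
In the Fourier basis $\mathcal H$ is $\hat H_0$, so $Q$ is positive. The Fourier coefficients of $\varphi_k(x)=\sum_me(mk)G_x(0,m)$ form the vector $(\hat H_k-E_0+\sigma)^{-1}\delta_0$, as one checks by substitution. Its zeroth component gives
\begin{equation}\label{dual}
\hat G(k)=\sum_me(mk)\int G_x(0,m)\,dx\le\hat G(0)\equiv g .
\end{equation}
Our first trial function is $\varphi_0>0$. It solves $(\mathcal H-E_0+\sigma)\varphi_0=1$, so $Q[\varphi_0]=\int\varphi_0=g$.

The second is $v=\sqrt G$, the geometric mean used to construct optimal Hardy inequalities \cite{DFP}. Let $w^\pm$ be the positive solutions at energy $E_0-\sigma$ that decay at $\pm\infty$, with unit Wronskian. Then $w_j^+w_j^-=v_j^2$ with $v_j=v(x+\gamma j)$, so we may write $w_j^\pm=v_je^{\mp z_j}$. The Wronskian condition gives $z_{j+1}-z_j=\ell(x+\gamma j)$, where
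\begin{equation}\label{ell}
2v(x)v(x+\gamma)\sinh\ell(x)=1,\qquad\int\ell=L .
\end{equation}
Dividing the equations for $w^\pm$ by $e^{\mp z_j}$ and adding them gives
\begin{align}
Q[v]&=2\int v(x)v(x+\gamma)[\cosh\ell(x)-1]\,dx\nonumber\\
&=\int\tanh(\ell/2)\le L/2 .\label{hardy}
\end{align}

Now we prove (II). Set $\lambda=1$, so that $\hat H_k=H_k$ and $G=\hat G\le g$. Then $L'=\int v^2\le\sqrt g\int v$. The Cauchy-Schwarz inequality for $Q$ gives $(\int v)^2\le Q[\varphi_0]Q[v]\le gL/2$. Together these imply
\begin{equation}\label{g}
g\ge\sqrt2\,L'/\sqrt L .
\end{equation}
This is the step that uses self-duality.

In Eq.~(\ref{two}) choose $u_m=\varphi_0(k+\gamma m)$ and $v_m=v(k+\gamma_c+\gamma m)$ on a long interval. By equidistribution,
\[
\epsilon^2\Big[\int\varphi_0(k)v(k+\gamma_c)\,dk\Big]^2\le4Q[\varphi_0]Q[v]\le2gL .
\]
For $\sigma\le1$, Jensen's inequality gives $G\ge(2-E_0+\sigma)^{-1}\ge1/7$. Since $\varphi_0$ is positive, the integral on the left is at least $g/\sqrt7$, \emph{whatever the value of} $\gamma_c$. With Eq.~(\ref{g}) we obtain, for $0<\sigma\le1$,
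\begin{equation}\label{key}
D(\epsilon)\le\sigma\quad\Longrightarrow\quad\epsilon^2\le10\,L(\sigma)^{3/2}/L'(\sigma).
\end{equation}

It remains to show that $L$ does not vanish too slowly. Let $q\ge20$ be a continued-fraction denominator of $\gamma$. Put $b_q=1$ if $\gamma$ is of bounded type, and $b_q=\ln q$ otherwise. In Supplement B we prove the auxiliary estimate
\begin{equation}\label{aux}
L(\sigma)\ge C_0b_q/q\quad\Longrightarrow\quad\sigma L'(\sigma)\ge c_0/q ,
\end{equation}
with $C_0,c_0>0$ depending only on $\gamma$. For large $q$, choose $\sigma_q\le1$ with $L(\sigma_q)=C_0b_q/q$, and put $\epsilon_q^2=11L^{3/2}/L'$ at $\sigma_q$. Equation~(\ref{key}) forces $D(\epsilon_q)>\sigma_q$. Hence
\begin{equation}
D(\epsilon_q)/\epsilon_q^2\ge c\,q^{1/2}b_q^{-3/2}\to\infty .
\end{equation}
So $F=\infty$ at $\lambda=1$, and by (I) for all $\lambda\ge1$. The numbers $\epsilon_q$ do not depend on $\gamma_c$, and $D(\epsilon)$ changes by at most $4|1-\lambda|$ when the coupling moves from $1$ to $\lambda$. Thus $F\to\infty$ uniformly in $\gamma_c$ as $\lambda\to1$.

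For bounded type, apply Eq.~(\ref{aux}) with the smallest admissible $q$, which is at most a constant times $1/L(\sigma)$. This gives $\sigma L'\ge c_1L$ on $(0,1]$, and hence $L\le L(1)\sigma^{c_1}$. Equation~(\ref{key}) then yields $D(\epsilon)\ge c\epsilon^\alpha$ for $\epsilon\le1$, with $\alpha=4/(2+c_1)<2$. For $\lambda$ slightly below $1$, choose $c\epsilon^\alpha=8(1-\lambda)$. Then $F\ge c'(1-\lambda)^{1-2/\alpha}$, which completes (II) with $\nu=c_1/4$.

Next we turn to (III), and write $d_n=\tn{\gamma_c+n\gamma}$. For the lower bound we may assume $F<\infty$. In Eq.~(\ref{two}) take $k=0$ and $\sigma=F\epsilon^2$. Let $u$ and $v$ be the Fourier coefficients of $\psi$ and $\psi h$, where $h=\sum h_ne(nx)$ is a finite sum with real $h_n$. Since $\hat H_0u=E_0u$, letting $\epsilon\to0$ gives $\langle u,v\rangle^2\le4F\langle v,(\hat H_{\gamma_c}-E_0)v\rangle$. Using $\mathcal H\psi=E_0\psi$, the last matrix element equals
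\[
\int\psi(x)\psi(x+\gamma)\,|e(\gamma_c)h(x+\gamma)-h(x)|^2dx .
\]
Therefore
\begin{equation}
\Big(\sum_n\rho_nh_n\Big)^2\le16\pi^2\psi_{\max}^2F\sum_nd_n^2h_n^2 .
\end{equation}
Taking a single mode shows that no $d_n$ vanishes. Taking $h_n=\rho_n/d_n^2$ on growing finite sets gives $F\ge S/(16\pi^2\psi_{\max}^2)$.

The upper bound must hold beyond linear response. It is a form bound of the type studied in Ref.~\cite{MV}, and we prove it directly. Assume $S<\infty$. Write a real, finitely supported, normalized orbital as $f_j=\psi_jh_j$, with $\psi_j=\psi(x+\gamma j)$. Then $\|h\|\le1/\psi_{\min}$ and
\begin{align}
K\equiv\langle f,(H_x-E_0)f\rangle&=\sum_j\psi_j\psi_{j+1}(h_{j+1}-h_j)^2\nonumber\\
&\ge16\psi_{\min}^2\int\tn{p}^2|\hat h(p)|^2dp ,\label{K}
\end{align}
where $\hat h(p)=\sum_jh_je(pj)$. By Eq.~(\ref{rho}), $|\Theta|\le\sum_n\rho_n|(\hat h*\hat h)(\gamma_c+n\gamma)|$. In a convolution at $k$, one of the two momenta lies at distance at least $\tn{k}/2$ from the integers. Hence
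\[
|(\hat h*\hat h)(k)|\le2\|h\|\,Y(\tn{k}/2),\quad Y(r)^2=\int_{\tn{p}\ge r}|\hat h|^2 .
\]
Group the indices $n$ into shells $2^{-l-1}<d_n\le2^{-l}$, $l\ge1$, and let $M_l$ be $2^l$ times the sum of $\rho_n$ over shell $l$. The Cauchy-Schwarz inequality gives
\[
\Theta^2\le4\|h\|^2\sum_lM_l^2\,\sum_l4^{-l}Y(2^{-l-2})^2 .
\]
The last sum is at most $\frac{64}3\int\tn{p}^2|\hat h|^2$. With Eq.~(\ref{K}), we get $\Theta^2\le4\Gamma K$, where $\Gamma=\frac43\psi_{\min}^{-4}\sum_lM_l^2$. Thus $K-\epsilon\Theta\ge-\Gamma\epsilon^2$ for all $f,x,y$, which means $F\le\Gamma$.

In each nonempty shell let $n_l$ be an index of smallest modulus. Its contribution to $M_l$ is at most $\rho_{n_l}/d_{n_l}$. Any other $n$ in the shell has $\tn{(n-n_l)\gamma}\le2^{1-l}$ and $|n-n_l|\le2|n|$. The Diophantine condition then forces $|n|\ge c2^{l/\tau}$. Consequently
\[
\sum_lM_l^2\le2S+2\sum_l4^l\Big(\sum_{|n|\ge c2^{l/\tau}}\rho_n\Big)^2 .
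\]
The last term is finite by Eq.~(\ref{rho}) and does not depend on $\gamma_c$. Since $S\ge\rho_0^2/d_0^2\ge4$, we obtain $F\le CS$. This proves (III).

Finally, we comment on the dispersive coupling $U|a|^2W_y^2$. For a lossless cavity with bare detuning $\Delta>N|U|$, it can be kept exactly. Because $0\le W_y^2\le1$, the mean-field energy lies between those with constant detunings $\Delta\pm N|U|$. The condition for $\eta_c=0$ is therefore unchanged.

In conclusion, we have determined when the superradiant threshold of the DAA condensate vanishes. The instability holds throughout $\chi\ge2J$, which includes the critical point and Liouville ratios for which no localized eigenstate exists \cite{JitCrit,AS}. For Diophantine ratios it begins exactly at $\chi_c=2Je^{-\delta}$, and in the extended phase the threshold scales as $S^{-1/2}$. These results concern the lowest mean-field branch of an ideal condensate, and the exponent $\nu$ is not claimed to be optimal. Excited condensates, mobility edges, interactions and finite temperature are not treated here.

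\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{Supplemental Material}\end{center}

\emph{A. The long-time limit and the offsets.}
Clearly $Z\le e^{-tE(\epsilon)}$. Conversely, given $\zeta>0$, there is a finitely supported unit vector $f$ whose energy is below $E(\epsilon)+\zeta$ on an open set of offsets. On that set, Jensen's inequality shows that the trace of $e^{-t(H_x-\epsilon W_y)}$ over the support of $f$ is at least $e^{-t(E(\epsilon)+\zeta)}$. Each diagonal entry has average $Z$, by translation covariance. Hence $-t^{-1}\ln Z\to E(\epsilon)$.

Let $U_t(x,y)=\sum_je^{-t(H_x-\epsilon W_y)}(0,j)$. It solves $U_0=1$ and
\[
\partial_tU_t=U_t(x+\gamma,y+\gamma_c)+U_t(x-\gamma,y-\gamma_c)+(2\lambda\cos2\pi x+\epsilon\cos2\pi y)U_t .
\]
In the Fourier basis this bounded generator has a real diagonal and nonnegative off-diagonal entries. So $U_t$ has nonnegative Fourier coefficients, and $Z\le\iint U_t\le U_t(0,0)$. For large $C$, the sites $|j|>Ct$ contribute negligibly to $U_t(0,0)$, by the Poisson tail of the number of jumps. Each other site contributes at most $\exp[-t\inf\spec(H_0-\epsilon W_0)]$. It follows that $E(\epsilon)=\inf\spec(H_0-\epsilon W_0)$.

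The spectrum is constant on the closure of each orbit of $(x,y)\mapsto(x+\gamma,y+\gamma_c)$. If $\gamma_c$ is rational, or if $1,\gamma,\gamma_c$ are rationally independent, the orbit closure of $(0,0)$ contains every $(x,0)$.

\medskip
\emph{B. Proof of Eq.~(\ref{aux}).}
Here $\lambda=1$. We combine averages of logarithms over shifts, as used in Refs.~\cite{GS,BJ}, with cross ratios, an idea borrowed from the theory of circle maps \cite{Swiatek}.

Let $T$ be a strictly positive trigonometric polynomial of degree at most $m$, and let $q$ be a denominator of $\gamma$. With $\omega(t)=t(1-\ln t)$, which is increasing on $[0,1]$, we have
\begin{equation}\label{logs}
\Big\|\frac1q\sum_{j=0}^{q-1}\ln T(\cdot+j\gamma)-\int\ln T\Big\|_{L^2}\le\frac{4\pi m}q,\qquad
\|\ln T(\cdot+t)-\ln T\|_{L^1}\le Cm\,\omega(\tn{t}).
\end{equation}
Indeed, the Fej\'er-Riesz theorem gives $T=T_0\prod_{i=1}^m|1-\zeta_ie(x)|^2$ with $|\zeta_i|<1$. For $k\neq0$, the $k$th Fourier coefficient of $\ln T$ is thus at most $m/|k|$ in modulus. This is $2\pi m$ times the modulus of the coefficient of the sawtooth $\{x\}-1/2$. The sum of $q$ successive shifts of the sawtooth is bounded by its variation $2$, by the Denjoy-Koksma inequality \cite{Herman}. Parseval's identity gives the first bound. The second holds for $\ln|2\sin\pi x|$ by direct integration, and each $\ln|1-\zeta_ie(x)|$ is an average of translates of that function against the Poisson kernel.

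For $\sigma\ge0$ let $P_x(i,i')$ be the determinant of $H_x-E_0+\sigma$ restricted to $i<j<i'$, with $P_x(i,i+1)=1$. It is a strictly positive trigonometric polynomial in $x$ of degree $i'-i-1$. Since $E_0-\sigma\le E_0$, there is a positive solution $w$ at this energy, and
\[
P_x(i,i')=w_iw_{i'}R(i,i'),\qquad R(i,i')=\sum_{j=i}^{i'-1}\frac1{w_jw_{j+1}} .
\]
To see this, note that both sides solve the same recursion in $i'$ with the same initial values. For $i_1<i_2<i_3<i_4$, write $R_{ab}=R(i_a,i_b)$. Additivity of $R$ gives
\begin{equation}\label{cross}
X_x(i_1,i_2,i_3,i_4)\equiv\ln\frac{P_x(i_1,i_3)P_x(i_2,i_4)}{P_x(i_1,i_4)P_x(i_2,i_3)}
=\ln\Big(1+\frac{R_{12}R_{34}}{R_{23}R_{14}}\Big),\qquad
0\le X_x\le\ln\Big(1+\frac{\min(R_{12},R_{34})}{R_{23}}\Big).
\end{equation}
Put $I_n(\sigma)=\int\ln P_x(0,n)\,dx$ and $\mu_n=I_{n+1}-I_n$. Integrating $X_x(0,1,n,n+1)\ge0$ shows that $\mu_n$ is nonincreasing in $n$. For $\sigma>0$ its limit is $\lim I_n/n=L(\sigma)$, by the Thouless formula. Since $I_n(0)\le I_n(\sigma)$ and $L(0^+)=0$, we have
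\begin{equation}\label{mu}
\mu_n(\sigma)\ge L(\sigma)\quad(\sigma>0),\qquad\lim_{n\to\infty}\mu_n(0)\le0 .
\end{equation}

We now bound $\mu_n$ at $\sigma=0$. Let $X(x)=X_x(0,n,3n,4n)$, and for fixed $x$ let $r_i=R(in,(i+1)n)$. For $0\le j<n$, Eq.~(\ref{cross}) gives
\[
X\big(x+(i-2)n\gamma+j\gamma\big)\le\ln\Big(1+\frac{\min(r_{i-2}+r_{i-1},\,r_{i+1}+r_{i+2})}{r_i}\Big).
\]
If $r_i$ is the largest of $r_1,\dots,r_4$, the right side is at most $\ln3$. So for each $x$ there is an $i\in\{1,2,3,4\}$ for which the left side is at most $\ln3$ for all $0\le j<n$.

We use this in two ways. For $q\le n$, the average over $0\le j<q$ is at most $\ln 3$ at one of the four shifts. Hence $\int X$ is at most $\ln3$ plus the sum of the four absolute deviations of these averages from $\int X$. Integrating and using the first bound in Eq.~(\ref{logs}) gives $\int X\le Cn/q$. Alternatively, take $j=0$, so that $X(x)\le\ln3+\sum_{i=1}^4|X(x+(i-2)n\gamma)-X(x)|$. The second bound in Eq.~(\ref{logs}) then gives $\int X\le\ln3+Cn\,\omega(\tn{n\gamma})$.

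On the other hand, for $n=2s$,
\[
\int X=2I_{3n}-I_{4n}-I_{2n}=\sum_{m=4s}^{6s-1}(\mu_m-\mu_{m+2s})\ge s(\mu_{5s}-\mu_{6s}).
\]
Therefore, for $s\ge q$,
\begin{equation}\label{drop}
\mu_{5s}-\mu_{6s}\le C\min\big\{1/q,\ 1/s+\omega(\tn{2s\gamma})\big\}.
\end{equation}

Let $20\le q<q'$ be consecutive denominators, so that $\tn{q\gamma}\le1/q'$. Set $m_0=10$ and $m_{i+1}=\lfloor6m_i/5\rfloor\ge1.1\,m_i$. Apply Eq.~(\ref{drop}) to all $s_i=m_iq<10q'$. Since $5s_{i+1}\le6s_i$, the sum of the left sides is at least $\mu_{50q}-\mu_{50q'}$. For bounded type the number of terms is bounded, and the first entry of the minimum gives a total of at most $C/q$. In general $\tn{2s_i\gamma}\le2m_i/q'<20/q$. The $m_i$ grow geometrically, so the second entry gives a total of at most $C(\ln q)/q$. Denominators at least double every two steps. Summing over them and using Eq.~(\ref{mu}), we obtain
\begin{equation}\label{mu0}
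\mu_{50q}(0)\le Cb_q/q .
\end{equation}

Finally, for $\sigma>0$ let $\xi_n(x)$ be the logarithm of the ratio of $P_x(0,n)$ at $\sigma$ to its value at $0$. Then $\xi_n=\sum_i\ln(1+\sigma/\varepsilon_i)\ge0$, where $\varepsilon_i>0$ are the eigenvalues of $H_x-E_0$ on $0<j<n$. Equations~(\ref{mu}) and (\ref{mu0}) give
\[
\int\xi_{51q}\ge\sum_{m=50q}^{51q-1}[\mu_m(\sigma)-\mu_m(0)]\ge qL(\sigma)-Cb_q .
\]
By the min-max principle, $\xi_{52q}(x)\ge q^{-1}\sum_{j=0}^{q-1}\xi_{51q}(x+j\gamma)$. By Eq.~(\ref{logs}), this average differs from $\int\xi_{51q}$ by at most an absolute constant in $L^2$. If $qL(\sigma)\ge C_0b_q$ with $C_0$ large, Chebyshev's inequality gives $\xi_{52q}\ge1$ on a set of measure at least $1/2$. On that set, with $\varepsilon_i$ the eigenvalues for $n=52q$,
\[
\frac12\le1-e^{-\xi_{52q}}=1-\prod_i\Big(1-\frac\sigma{\varepsilon_i+\sigma}\Big)\le\sum_i\frac\sigma{\varepsilon_i+\sigma}\le\sigma\sum_{0<j<52q}G(x+j\gamma).
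\]
The last step holds because restriction to an interval decreases the Green function. Integrating over $x$ gives $52q\,\sigma L'(\sigma)\ge1/4$, which is Eq.~(\ref{aux}).

\medskip
\emph{C. The extended ground state and the values of $\delta$.}
Let $\gamma$ be Diophantine and $0<\lambda<1$. Positive quasiperiodic ground states were studied in Ref.~\cite{LWZ}. We also need the exact decay rate in Eq.~(\ref{rho}), and derive it from two known facts about $-\hat H_0/\lambda$. This is the almost Mathieu operator with coupling $1/\lambda>1$ and phase $0$.

(i) Every solution of $\hat H_0u=Eu$ with $u_0=1$ and $|u_m|\le1+|m|$ decays exponentially. This is localization at phase $0$ \cite{JKS}, and also the phase-$0$ case of the almost localization theorem of Ref.~\cite{AJ}.

(ii) Every eigenfunction obeys $\limsup_{m\to\infty}(2m)^{-1}\ln(u_m^2+u_{m-1}^2)\le\ln\lambda$ (Theorem 1.1 of Ref.~\cite{Liu}, with $\beta=0$).

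By Eqs.~(\ref{dual}) and (\ref{ell}), the Cauchy-Schwarz inequality and Jensen's inequality,
\[
g\ge\int\hat G=\int G\ge\int v(x)v(x+\gamma)\,dx\ge\frac1{2\sinh L(\sigma)}\to\infty\qquad(\sigma\to0).
\]
The vector $u^\sigma=g^{-1}(\hat H_0-E_0+\sigma)^{-1}\delta_0$ is even and positive, with $u_0^\sigma=1$. It satisfies $(u_m^\sigma)^2\le\hat G(m\gamma)/g\le1$. A pointwise subsequential limit $u$ is therefore a bounded, even, nonnegative solution of $\hat H_0u=E_0u$ with $u_0=1$. The equation gives $\lambda u_{m\pm1}\le(2+|E_0|)u_m$, so $u$ is positive and neighboring entries are comparable.

By (i) and (ii), $u_m\le\lambda^{|m|+o(|m|)}$. The dual transfer matrices over $m$ sites have determinant $1$, and their norms are at most $\lambda^{-|m|+o(|m|)}$ \cite{BJ,Furman}. So are the norms of their inverses, which gives the matching lower bound on $u_m$.

Normalize $u$ in $\ell^2$ and put $\psi(x)=\sum_mu_me(mx)$. This function is real and analytic, and it minimizes the quadratic form of $\mathcal H$. Then $|\psi|$ is also a minimizer and solves $\mathcal H|\psi|=E_0|\psi|$. A zero of $|\psi|$ would propagate along a dense orbit, so there is none. As $\psi(0)>0$, we have $\psi>0$. Finally $\rho_n=\sum_mu_mu_{n-m}$, and the two-sided bound on $u_m$ gives Eq.~(\ref{rho}).

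To realize a given $\delta\in(0,\infty)$, take $n_1$ large and put $t_i=e^{-\delta n_i}$. Let $n_{i+1}$ be the least integer above $n_i$ with $\tn{(n_{i+1}-n_i)\gamma}\in[t_i,2t_i]$. The Diophantine condition gives $t_i^{-c}\le n_{i+1}\le t_i^{-C}$. Then $\gamma_c=-\lim n_i\gamma$ exists modulo $1$, and $d_{n_i}\in[t_i/2,3t_i]$. Suppose that some $n\ne n_i$ with $n_i\le|n|<n_{i+1}$ had $d_n\le e^{-\delta|n|}$. From $\tn{(n-n_{i+1})\gamma}\le4e^{-\delta|n|}$ we would get $|n|\le C\ln n_{i+1}\le C'n_i$. Then $\tn{(n-n_i)\gamma}\le4t_i$ would contradict the Diophantine condition for large $i$. Hence the exponent in Eq.~(\ref{chic}) equals $\delta$.

\end{document}
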